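\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{titlepage}
\begin{center}
\vspace*{1in}
\textbf{\large Noncommutative Quantum Mechanics \\ beyond the Hydrogen Atom}
\vspace{60pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We study the multi-particle quantum mechanics of noncommutative $U(1)$ gauge
theory, in which the hydrogen spectrum is known to be independent of $\theta$.
We prove that no other bound system of unit charges has a $\theta$-independent
ground state energy, and we find the shift of every discrete level through
order $\theta^2\ln\theta$. Fermionic matter is shown to be stable for all
$\theta$. Above a threshold in $\theta$, however, its energy per particle is
set by the proton mass instead of the electron mass. For infinitely heavy
protons and any $\theta\neq0$, the energy of $N$ particles grows like
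$-N^{3/2}$.
\end{abstract}
\end{titlepage}

\section{Introduction}

Field theories on noncommutative space describe D-branes in a background $B$
field \cite{SW,DN}, and atomic spectra were among the first places where their
effects were looked for \cite{CST}. Ho and Kao \cite{HK} derived the
multi-particle Schr\"odinger equation from noncommutative $U(1)$ gauge theory.
They found that the noncommutativity of a particle carries the sign of its
charge, so that $\theta$ drops out of the spectrum of two opposite charges.

Much less is known for more than two particles. The term linear in $\theta$ was
obtained for three bodies in \cite{HL}, where it was shown to split the $P$
levels of helium. This term vanishes in $S$ states. The electron gas was treated
to second order in the interaction in \cite{BG}, and compositeness of the proton
was discussed in \cite{CST2}. Level shifts that are not analytic in $\theta$
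have been found in other models with a single relative coordinate
\cite{NPF,GT}.

The main point of this paper is that the cancellation in hydrogen is the only
one, and that it gives no protection to matter made of hydrogen. We prove three
statements about the Hamiltonian of \cite{HK}.

First, for any number of particles, the mean shift of a discrete level is
\begin{equation}\label{main1}
\Delta E=-\frac{2\pi}{3}\,\alpha^3\theta^2\ln\frac1\theta
\sum_{a<b,\;q_a=q_b}\mu_{ab}^2\,\langle\delta^3(x_a-x_b)\rangle+O(\theta^2).
\end{equation}
Here $q_a=\pm1$ are the charges, $\mu_{ab}$ is the reduced mass, and the
expectation value is averaged over the commutative level. For two opposite
charges the sum is empty.

Second, as $\theta\to\infty$ the ground state energy of any finite system tends
to that of separated hydrogen-like atoms. It follows that a bound system has a
$\theta$-independent ground state energy if and only if it consists of two
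opposite charges.

Third, consider $N/2$ electrons of mass $m$ and $N/2$ protons of mass $M\geq m$.
On ordinary space their energy is at least $-Cm\alpha^2N$, even for $M=\infty$
\cite{DL,LT}. On noncommutative space we find
\begin{equation}\label{main2}
-CM\alpha^2N\leq E\leq-cM\alpha^2N .
\end{equation}
The lower bound holds for all $\theta$ and $N$. The upper bound holds whenever
$N\geq\theta M^2\alpha^2\geq C(M/m)^{3/4}$. For $M=\infty$, any $\theta>0$ and
large enough $N$,
\begin{equation}\label{main3}
-C\alpha N^{3/2}/\sqrt\theta\leq E\leq-c\alpha N^{3/2}/\sqrt\theta ,
\end{equation}
so the Dyson--Lenard theorem fails. The closest result that we know of is the
recent proof \cite{RSS} of a lower bound like that in (\ref{main2}), also with
the largest mass, for matter coupled to classical non-Abelian gauge fields on
ordinary space.

Time is an ordinary parameter throughout. The star-product Coulomb interaction
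is kept to all orders in $\theta$ and $\alpha$, while relativistic effects and
photon self-interactions are left out, as in \cite{HK}. The letters $C$ and $c$
denote positive constants that may change from line to line. They depend on the
system in Secs.~\ref{weak} and \ref{strong}, and are pure numbers in
(\ref{main2}), (\ref{main3}) and Secs.~\ref{stab} and \ref{heavy}.

In Sec.~\ref{system} we collect some properties of the Hamiltonian. Small and
large $\theta$ are treated in Secs.~\ref{weak} and \ref{strong}. We prove
stability in Sec.~\ref{stab}, and show in Sec.~\ref{heavy} that its dependence
on $M$ cannot be removed. Composite nuclei are included in Sec.~\ref{general},
and the last section comments on the range of validity.

\section{$N$-Particle System}\label{system}

Choose the axes so that $\theta^{12}=\theta\geq0$ and $z=x^3$ is commutative. We
write $u\wedge v=u^1v^2-u^2v^1$ and $u_\perp=(u^1,u^2)$. Star multiplication
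from the left or the right amounts to using the coordinates
\begin{equation}\label{X}
X_a^i=x_a^i-\tfrac12q_a\theta^{ij}p_a^j,\qquad
[X_a^i,X_b^j]=iq_a\theta^{ij}\delta_{ab}.
\end{equation}
With $Y_{ab}=X_a-X_b$ and $g_{ab}=\alpha q_aq_b$, the Hamiltonian of \cite{HK}
is
\begin{equation}\label{H}
H=T+\sum_{a<b}g_{ab}V_{ab},\quad T=\sum_a\frac{p_a^2}{2m_a},\quad
V_{ab}=\int\frac{d^3k}{(2\pi)^3}\frac{4\pi}{k^2}\,e^{ik\cdot Y_{ab}}.
\end{equation}
Identical particles obey their usual statistics, and $E(\theta)$ denotes the
bottom of the spectrum.

The total momentum $P$ can be removed for any $N$. Put
$p_a=\pi_a+m_aP/M_{\rm tot}$. The dependence of $V_{ab}$ on $P$ is a phase, which
is produced by conjugation with the unitary operator
$\exp(-i\theta\sum_aq_am_a\,\pi_a\wedge P/2M_{\rm tot})$. This operator commutes
with $T$ and with permutations of identical particles. Thus $H$ is equivalent to
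$P^2/2M_{\rm tot}+h_\theta$, where $h_\theta$ is the Hamiltonian at $P=0$.

For a given pair, let $\mu$ be the reduced mass, $p$ the relative momentum and
$\eta$ the remaining Jacobi momenta. At $P=0$ the operator $T-p^2/2\mu$ is a
positive quadratic form in $\eta$, and $Q=p_a+p_b$ is linear in $\eta$. In
momentum space
\begin{equation}\label{kernel}
(V_{ab}\Psi)(p,\eta)=\int\frac{d^3p'}{(2\pi)^3}\frac{4\pi}{k^2}\,
e^{-i(\phi_1+\phi_2)}\,\Psi(p',\eta),\qquad k=p-p',
\end{equation}
where
\begin{equation}\label{phases}
\phi_1=\frac{\sigma\theta}{2}\,p\wedge p',\quad
\phi_2=\frac{\tau\theta}{2}\,k\wedge Q,\quad
\sigma=q_a+q_b,\quad\tau=\frac{q_am_a-q_bm_b}{m_a+m_b}.
\end{equation}
For hydrogen $\sigma=0$ and $Q=0$, which is the result of \cite{HK}. In general
the modulus of the kernel is the commutative one, so Hardy's inequality
$\|f/r\|\leq2\|pf\|$ gives $\|V_{ab}\Psi\|\leq2\|p\Psi\|$. Hence $H$ is
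self-adjoint on the domain of $T$, and the $k$ integral in (\ref{H}) converges
absolutely in states of finite kinetic energy.

We need three more properties. They use only standard facts about Weyl ordering,
for which see \cite{Folland}.

The first concerns like charges. If $[Z^1,Z^2]=\pm i\vartheta$ and $\hat n$ is
the number operator of this oscillator, the Weyl-ordered Gaussian is
\begin{equation}\label{mehler}
\big(e^{-tZ_\perp^2}\big)_W=\frac{(1-\vartheta t)^{\hat n}}{(1+\vartheta t)^{\hat n+1}}.
\end{equation}
For any pair we have
\begin{equation}\label{gauss}
V_{ab}=\int_0^\infty\frac{dt}{\sqrt{\pi t}}\;e^{-t(z_a-z_b)^2}
\big(e^{-tY_{ab\perp}^2}\big)_W ,
\end{equation}
and for like charges $\vartheta=2\theta$. The Gaussian then has norm at most
$1/(1+2\theta t)$, so the repulsion is bounded:
\begin{equation}\label{like}
\|V_{ab}\|\leq\sqrt{\pi/2\theta}\qquad(q_a=q_b).
\end{equation}

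The second concerns opposite charges. We call such a pair a link $\ell$. The
components of $Y_\ell$ commute, and $V_\ell=1/|Y_\ell|$ is as singular as usual.
Coordinates of disjoint links commute. If two different links share a particle,
then $[Y_\ell^i,Y_{\ell'}^j]=\pm i\theta^{ij}$, so their transverse parts are
like position and momentum in two dimensions. The Hilbert--Schmidt norm in the
irreducible representation gives
\begin{equation}\label{overlap}
\|u(Y_\ell)\,v(Y_{\ell'})\|\leq
\frac{\|u_0\|_{L^2(\mathbb R^2)}\|v_0\|_{L^2(\mathbb R^2)}}{2\pi\theta}
\end{equation}
whenever $|u(Y)|\leq u_0(Y_\perp)$ and $|v(Y)|\leq v_0(Y_\perp)$.

The third is subadditivity. The Hamiltonian is local in the $z_a$, and
(\ref{gauss}) gives $|V_{ab}|\leq1/|z_a-z_b|$. Divide the system into two parts,
take trial states for them with compact support in the $z_a$, and separate them
along the $z$ axis. Their interaction tends to zero, and the terms produced by
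(anti)symmetrization have disjoint supports. Therefore
\begin{equation}\label{sub}
E(\theta)\leq E_1(\theta)+E_2(\theta).
\end{equation}

\section{Weak Noncommutativity}\label{weak}

Let $E_0$ be an eigenvalue of $h_0$ below the continuum, with projection $\Pi$,
and let $W=h_\theta-h_0$. We fix a unit of length and take $\theta$ small. For a
given pair we write $\xi=(p,\eta)$, $\xi'=(p',\eta)$,
$\langle\xi\rangle=(1+\xi^2)^{1/2}$ and
$\|\Psi\|_s=\|\langle\xi\rangle^s\Psi\|$. Eigenfunctions have
$\|\Psi\|_2<\infty$.

We first reduce the problem to the matrix $\Pi W\Pi$. For $\gamma=1/2$ or $1$,
the phase factor in (\ref{kernel}) differs from $1$ by at most
$C(\theta|k|\langle\xi'\rangle)^\gamma$. The function $|k|^{\gamma-2}$ is the
Fourier transform of a multiple of $r^{-1}r^{-\gamma}$. The inequalities of Hardy
and Kato, $\|r^{-\gamma}f\|\leq C\||p|^\gamma f\|$, then give
\begin{equation}\label{W}
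|\langle\Phi|W|\Psi\rangle|\leq C\theta^\gamma\|\Phi\|_1\|\Psi\|_{2\gamma}.
\end{equation}
Choose $b$ so that $h_0+b\geq c(T+1)$. Use (\ref{W}) with $\gamma=1/2$ on the
range of $1-\Pi$, and with $\gamma=1$ for the off-diagonal terms. For any fixed
$\epsilon>0$ and small $\theta$, this places $h_\theta$ between the two forms
\begin{equation}
\big(E_0+\Pi W\Pi\pm C_\epsilon\theta^2\big)\oplus
\big(h_0\pm2\epsilon(h_0+b)\big)\big|_{1-\Pi}.
\end{equation}
For small $\epsilon$ the second block has no spectrum near $E_0$, and has as many
eigenvalues below $E_0$ as $h_0$ has. By the min-max principle, the level shifts
are the eigenvalues of $\Pi W\Pi$ up to $O(\theta^2)$.

A Taylor expansion of $\Pi W\Pi$ diverges at second order, because of the cusp of
the wave function \cite{Kato}. The corresponding momentum tail is well known
\cite{HBZ}, but we need it with an error bound. Fix a pair, put $g=g_{ab}$, and
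define
\begin{equation}
\|f\|_*^2=\int d\eta\Big(\int d^3p\,|f(p,\eta)|\Big)^2,\qquad
\Gamma_\Psi(\eta)=\int\frac{d^3p}{(2\pi)^3}\Psi(p,\eta).
\end{equation}
Spin sums are included in $\int d\eta$, normalized so that
$\int d\eta\,\Gamma_\Phi^*\Gamma_\Psi=\langle\Phi|\delta^3(x_a-x_b)|\Psi\rangle$.
Let $w(p)=|p|^{-4}$ for $|p|>1$ and $w=0$ otherwise. We claim that every
eigenfunction satisfies
\begin{gather}
\|\langle\eta\rangle^{1/2}\langle\xi\rangle^{1/2}\Psi\|_*<\infty,\label{tail1}\\
\Psi=-8\pi\mu g\,\Gamma_\Psi(\eta)w(p)+\Psi_1,\qquad
\|\langle p\rangle^{5/4}\Psi_1\|_*<\infty.\label{tail2}
\end{gather}

To see this, note that $\|\langle p\rangle^{1/4}\Psi\|_*\leq C\|\Psi\|_2$ by the
Schwarz inequality. Write the eigenvalue equation as $\Psi=\Psi'+\Psi''$, where
\begin{equation}
\Psi'=-\frac{g}{T+1}V_{ab}\Psi,\qquad
\Psi''=\frac1{T+1}\Big(E_0+1-\sum_{(cd)\neq(ab)}g_{cd}V_{cd}\Big)\Psi
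\end{equation}
and all potentials are taken at $\theta=0$. Each pair $(cd)$ misses one of $a$
and $b$, say $a$. Then $p_a$ commutes with $V_{cd}$, and
$\|\langle p_a\rangle V_{cd}\Psi\|\leq C\|\Psi\|_2$. Since $p_a$ and $-p_b$ have
the form $p+u(\eta)$, each term of $\Psi''$ is bounded by
$\langle\xi\rangle^{-2}\langle p+u(\eta)\rangle^{-1}$ times a square integrable
function. The integral $\int d^3p\,\langle p\rangle^{-3/2}\langle p+u\rangle^{-2}$
is bounded uniformly in $u$, so the Schwarz inequality gives
$\|\langle\xi\rangle^{5/4}\Psi''\|_*<\infty$. Thus $\Psi''$ obeys (\ref{tail1})
and can be included in $\Psi_1$.

For $\Psi'$, rescaling $p$ shows that
$\int d^3p\,\langle\xi\rangle^{-3/2}|p-p'|^{-2}\leq C\langle\eta\rangle^{-1/2}$
uniformly in $p'$. This proves (\ref{tail1}), which implies that
$\langle\eta\rangle\Gamma_\Psi$ is square integrable. It also allows us to
include the part of $\Psi'$ with $|p|\leq1$ in $\Psi_1$. For $|p|>1$ we replace
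$|p-p'|^{-2}$ by $p^{-2}$, and then $(T+1)^{-1}$ by $2\mu/p^2$. This produces the
first term of (\ref{tail2}). The two errors obey the bound on $\Psi_1$, because
\begin{equation}
\int\frac{d^3p}{|p|^{3/4}}\Big|\frac1{|p-p'|^2}-\frac1{p^2}\Big|=C|p'|^{1/4},
\qquad
\Big|\frac1{T+1}-\frac{2\mu}{p^2}\Big|\leq\frac{C\langle\eta\rangle}{|p|^3}.
\end{equation}
This establishes the claim.

We can now expand $\langle\Phi|W|\Psi\rangle$ for two eigenfunctions. The term
$-i(\phi_1+\phi_2)$ gives $\theta H_1$, where
\begin{equation}\label{H1}
H_1=\frac12\sum_{a<b}g_{ab}\,
\frac{(x_a-x_b)\wedge(q_ap_a-q_bp_b)}{|x_a-x_b|^3}
\end{equation}
is the $N$-body form of the operator in \cite{CST,HL}. What remains of the phase
factor is
\begin{equation}\label{rest}
(e^{-i\phi_1}-1+i\phi_1)+(e^{-i\phi_2}-1+i\phi_2)
+(e^{-i\phi_1}-1)(e^{-i\phi_2}-1).
\end{equation}
We have $|\phi_1|\leq C\theta|k|\min(|p|,|p'|)$ and
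$|\phi_2|\leq C\theta|k|\langle\eta\rangle$. The last two terms of (\ref{rest})
are therefore at most
$C\theta^2k^2\langle\eta\rangle\langle\xi\rangle^{1/2}\langle\xi'\rangle^{1/2}$,
and contribute $O(\theta^2)$ by (\ref{tail1}). The first term is at most
$C\theta^2k^2|p|^{5/4}|p'|^{3/4}$, and the same holds with $p$ and $p'$
exchanged. As $|p|^{3/4}w$ is integrable, every contribution containing $\Phi_1$
or $\Psi_1$ is $O(\theta^2)$ by (\ref{tail2}).

We are left with the two tails, which give
\begin{equation}\label{tails}
\frac{4\mu^2g^3}{\pi^3}\,\langle\Phi|\delta^3(x_a-x_b)|\Psi\rangle\,I,\qquad
I=\int d^3p\,d^3p'\,w(p)w(p')\,\frac{\cos\phi_1-1}{k^2}.
\end{equation}
The imaginary part has dropped out because it is odd under
$p\leftrightarrow p'$. Restrict $I$ to $|p'|<|p|$ and multiply by two. By scaling,
the region $|p'|>\theta^{-1/2}$ contributes $O(\theta^2)$. In the remaining region
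we replace $\cos\phi_1-1$ by $-\phi_1^2/2$. The error is at most
$C|\phi_1|^{5/2}\leq C\theta^{5/2}k^2|p|^{1/2}|p'|^{5/2}$, which again integrates
to $O(\theta^2)$. If $\beta$ is the angle between $p$ and $p'$, the rotational
average of $(p\wedge p')^2$ is $\frac13p^2p'^2\sin^2\beta$. Setting $|p|=t|p'|$,
we get
\begin{align}
I&=-\frac{2\pi^2}{3}\sigma^2\theta^2\int_1^{\theta^{-1/2}}\frac{d|p'|}{|p'|}
\int_0^\pi d\beta\int_1^\infty\frac{\sin^3\beta\;dt}{1+t^2-2t\cos\beta}
+O(\theta^2)\nonumber\\
&=-\frac{\pi^4}{24}\,\sigma^2\theta^2\ln\frac1\theta+O(\theta^2).
\end{align}
Here the $t$ integral equals $\frac12(\pi-\beta)\sin^2\beta$, and its integral
over $\beta$ is $\pi^2/8$.

Therefore, up to $O(\theta^2)$, the shifts of the level $E_0$ are the eigenvalues
of
\begin{equation}\label{shift}
\Pi\Big[\theta H_1-\frac\pi6\,\theta^2\ln\frac1\theta\,
\sum_{a<b}\sigma_{ab}^2\,\mu_{ab}^2\,g_{ab}^3\,\delta^3(x_a-x_b)\Big]\Pi .
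\end{equation}
The operator $H_1$ is a component of a vector under spatial rotations. It
vanishes on an $S$ level and is traceless on any level. Since $\sigma^2=4$ for
like charges and $\sigma=0$ for opposite ones, taking the trace gives
(\ref{main1}).

For systems such as H$^-$, H$_2$ or the positronium molecule, the Pauli principle
does not restrict the spatial ground state. That state is an $S$ state, and by
Harnack's inequality it is strictly positive, also where two particles meet
\cite{Simon}. The coefficient in (\ref{main1}) is then nonzero. Weak
noncommutativity lowers the energy of these systems, and $E(\theta)$ has no second
derivative at $\theta=0$.

\section{Strong Noncommutativity}\label{strong}

The contact densities in (\ref{main1}) can vanish, for instance for fermions with
aligned spins. To cover all systems we turn to large $\theta$. In field theory
this limit selects the planar diagrams \cite{Filk,MRS}, and we will see what this
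means for bound states.

Call a set $S$ of disjoint links a pairing, and define
\begin{equation}
E_\infty=\min_{{\rm pairings}\ S}\;\sum_{\ell\in S}\Big(-\frac{\mu_\ell\alpha^2}{2}\Big).
\end{equation}
Subadditivity and the two-body result give $E(\theta)\leq E_\infty$ for all
$\theta\geq0$.

For the lower bound we may ignore statistics. Let $R$ be large, and let
$w_\ell=1/|Y_\ell|$ for $1/R\leq|Y_\ell|\leq R$ and $w_\ell=0$ otherwise. Then
$V_\ell\leq w_\ell+1/R+1/(RY_\ell^2)$. Hardy's inequality and (\ref{like}) give
\begin{equation}
H\geq(1-C/R)\,T-\alpha\sum_\ell w_\ell-C/R-C/\sqrt\theta .
\end{equation}

Take smooth real functions with $j_0^2+j_1^2=1$ and gradients at most $C/R$, such
that $j_0(Y)=0$ for $|Y|\leq R$ and $j_1(Y)=0$ for $|Y|\geq2R$. For any set $S$ of
links, let $J_S$ be the product, in a fixed order, of $j_1(Y_\ell)$ for
$\ell\in S$ and $j_0(Y_\ell)$ for $\ell\notin S$. The commutator of $p_a$ with a
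function of $Y_\ell$ is the usual derivative. We can therefore apply the IMS
localization formula \cite{CFKS} to one link at a time, and obtain
\begin{equation}
\sum_SJ_S^\dagger J_S=1,\qquad T\geq\sum_SJ_S^\dagger TJ_S-C/R^2 .
\end{equation}

Put $\epsilon=R^2/\theta$. Each of $j_0$, $j_1$ and $w_\ell$ is constant outside
the ball of radius $2R$. By (\ref{overlap}), any two of them commute up to
$C\epsilon$ times their norms. Moreover $j_1(Y_\ell)j_1(Y_{\ell'})=O(\epsilon)$
if the two links share a particle. Hence $J_S=O(\epsilon)$ unless $S$ is a
pairing, $[w_\ell,J_S]=O(\epsilon R)$, and $w_\ell J_S=O(\epsilon R)$ for
$\ell\notin S$. It follows that
\begin{equation}
H\geq\sum_{{\rm pairings}\ S}J_S^\dagger
\Big[(1-C/R)\,T-\alpha\sum_{\ell\in S}w_\ell\Big]J_S
-C\Big(\frac1R+\epsilon R+\frac1{\sqrt\theta}\Big).
\end{equation}
Since $w_\ell\leq V_\ell$, the bracket is bounded below by the Hamiltonian of
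independent atoms with rescaled masses, and so by $E_\infty/(1-C/R)$. Choosing
$R=\theta^{1/4}$, we find for large $\theta$
\begin{equation}\label{large}
E_\infty-C\theta^{-1/4}\leq E(\theta)\leq E_\infty .
\end{equation}

A system of $N\geq2$ particles is called bound if $E(0)<E_1(0)+E_2(0)$ for every
division into two parts. For $N\geq3$, let the first part be one atom or one
unpaired particle of the best pairing. Then $E_1(0)+E_2(0)\leq E_\infty$, so a
bound system has $E(0)<E_\infty$. By (\ref{large}) its energy is not constant in
$\theta$. Two like charges are not bound. We conclude that, for any masses, spins
and statistics, a pair of opposite charges is the only bound system whose ground
state energy is independent of $\theta$.

\section{Stability of Matter}\label{stab}

We now look for a bound that is uniform in $N$. Suppose that all particles are
fermions of mass at most $M$, and that there are $\nu$ types of them, counting
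spin states separately. The usual proofs \cite{DL,LT} rest on pointwise
electrostatic inequalities, which are not available here. Indeed (\ref{like})
shows that the repulsion has lost its singularity while the attraction has kept
it. We will use instead the positivity of the field energy \cite{Onsager}, and
the boundedness of smeared fermion fields. A field-theoretic approach to the
commutative problem was taken in \cite{Fed}.

In terms of $\rho(k)=\sum_aq_ae^{ik\cdot X_a}$, the potential energy of a
normalized state is
\begin{equation}\label{U}
U=\frac{\alpha}{4\pi^2}\int\frac{d^3k}{k^2}\big(\|\rho(k)\Psi\|^2-N\big).
\end{equation}
Fix a smooth function $f(p)=f_\perp(p_\perp/\lambda)f_3(p^3/\lambda)$ with
$0\leq f\leq1$, such that $f=1$ for $|p|\leq\lambda$ and $f=0$ for
$|p|\geq2\lambda$. Let $\chi_a$ be the projection on $|p_a|\geq\lambda$, and
$N_>=\sum_a\langle\chi_a\rangle$. For $|k|\geq3\lambda$ we have
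$\rho(k)=A(k)+\sum_ad_a$, where
\begin{equation}
A(k)=\sum_aq_af(p_a)\,e^{ik\cdot X_a}\chi_a,\qquad
d_a=q_a\big(1-f(p_a)\big)e^{ik\cdot X_a}.
\end{equation}
For such $k$,
\begin{equation}
d_a^\dagger d_a=\big(1-f(p_a+k)\big)^2\geq1-\chi_a,\qquad
d_ad_a^\dagger=\big(1-f(p_a)\big)^2\leq\chi_a .
\end{equation}
Operators of different particles commute, so
$\|\sum_ad_a\Psi\|^2\geq\sum_a\langle[d_a^\dagger,d_a]\rangle\geq N-2N_>$. The
triangle inequality then gives
\begin{equation}\label{S}
\|\rho(k)\Psi\|^2-N\geq-2N_>-2\sqrt N\,\|A(k)\Psi\|,\qquad|k|\geq3\lambda .
\end{equation}

The operator $A$ scatters fast particles into slow states, and the Pauli principle
limits this process. We will show that
\begin{equation}\label{pauli}
\int d^3k\,\|A(k)\Psi\|^2\leq C\nu\lambda^3N_>
\end{equation}
with $C$ independent of $\theta$. By the Schwarz inequality it is enough to treat
one type of fermion. Let $\psi(p)$ be its annihilation operator, and put
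$\Xi(k)=\chi(-k)\psi(-k)\Psi$, so that $\int d^3k\,\|\Xi(k)\|^2=N_>$. As a
function of $k$, the vector $A(k)\Psi$ equals $qB\,\Xi$, where
\begin{equation}
B=\int d^3p\,f(p)\,\psi^\dagger(p)\otimes e^{ip\cdot Z},\qquad
(e^{ip\cdot Z}\Xi)(k)=e^{\frac i2q\theta\,p\wedge k}\,\Xi(k-p).
\end{equation}
Here $[Z^1,Z^2]=-iq\theta$, and $Z^3$ commutes with both. We need
$\|B\|\leq C\lambda^{3/2}$, which is immediate for $\theta=0$.

For $\theta>0$, diagonalize $Z^3$ and absorb the $p^3$ integral into a normalized
two-dimensional fermion field. This gives a factor $C\lambda^{1/2}$. For an
operator-valued function $F$ on the plane, write
$B[F]=\int d^2p\,\psi^\dagger(p)\otimes F(p)$. At fixed particle number, $B[F]$
is continuous in the $L^2$ norm of $F$, which justifies the manipulations below.
Multiplying $F$ by $e^{ip\cdot y}$ translates the fermions and does not change
$\|B[F]\|$. It remains to prove
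\begin{equation}\label{B2}
\|B[f_\perp(p/\lambda)e^{ip\cdot Z}]\|\leq C\lambda ,
\end{equation}
where $Z=(Z^1,Z^2)$ acts on the states $|i\rangle$ of a single oscillator.

If $\theta\lambda^2\leq1$, we use the coherent state formula
\begin{equation}
e^{ip\cdot Z}=e^{\theta p^2/4}\int\frac{d^2y}{2\pi\theta}\,e^{ip\cdot y}\,
|y\rangle\langle y| .
\end{equation}
The norm of a smeared fermion field is the $L^2$ norm of the smearing function.
So the left side of (\ref{B2}) is at most
$\|f_\perp(p/\lambda)e^{\theta p^2/4}\|_{L^2}\leq C\lambda$.

If $\theta\lambda^2>1$, we regard the field as a matrix. The functions
$\sqrt{\theta/2\pi}\,\langle i|e^{ip\cdot Z}|j\rangle$ are orthonormal, so
smearing $\psi^\dagger$ with them gives canonical creation operators
$c_{ij}^\dagger$. If $P_r$ projects on the lowest $r$ levels, then
\begin{equation}
B[P_re^{ip\cdot Z}P_{r'}]=\sqrt{2\pi/\theta}\;\mathcal M,\qquad
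\mathcal M=\sum_{i<r,\;j<r'}c_{ij}^\dagger\otimes|i\rangle\langle j| .
\end{equation}
The operators $E_{ii'}=\sum_{j<r'}c_{ij}^\dagger c_{i'j}$ generate $U(r)$, and
$\mathcal M\mathcal M^\dagger=\sum E_{ii'}\otimes|i\rangle\langle i'|$. The
eigenvalues of such a matrix of generators follow from the quadratic Casimir
\cite{Green}. On the product of Fock space with the antifundamental
representation, the Casimir equals that of Fock space plus
$r-2\mathcal M\mathcal M^\dagger$. For highest weight $(l_1,\dots,l_r)$ it is
$\sum_il_i(l_i+r+1-2i)$, and taking the product lowers one $l_i$ by one. The
eigenvalues of $\mathcal M\mathcal M^\dagger$ are therefore among the numbers
$l_i+r-i$. Fermi statistics gives $l_i\leq r'$, and so
\begin{equation}\label{matrix}
\|B[P_re^{ip\cdot Z}P_{r'}]\|\leq\sqrt{2\pi(r+r')/\theta}.
\end{equation}

Now take $t=1/(\theta\lambda)^2$ and $G_y=(e^{-t(Z-y)^2})_W$. By (\ref{mehler}),
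$G_0=\kappa^{\hat n}/(1+\theta t)$ with
$\kappa=(1-\theta t)/(1+\theta t)\in(0,1)$. Thus $G_0^{1/2}$ is
$(1+\theta t)^{-1/2}$ times the average of $P_r$ with the probabilities
$(1-\sqrt\kappa)\kappa^{(r-1)/2}$, $r\geq1$. The mean of $r$ is
$1/(1-\sqrt\kappa)\leq2\theta\lambda^2$. From (\ref{matrix}), Jensen's inequality
and translation invariance,
\begin{equation}
\|B_y\|\leq\sqrt{8\pi}\,\lambda,\qquad B_y=B[G_y^{1/2}e^{ip\cdot Z}G_y^{1/2}].
\end{equation}
Writing $G_y$ as a Fourier integral, one finds
\begin{equation}
\int d^2y\,G_y=\frac\pi t,\qquad
\int d^2y\,G_y\,e^{ip\cdot Z}\,G_y=\frac{\pi}{2t}\,e^{-p^2/2\lambda^2}e^{ip\cdot Z}.
\end{equation}
The second identity shows that
\begin{equation}
B[e^{-p^2/2\lambda^2}e^{ip\cdot Z}]=\frac{2t}{\pi}\int d^2y\,G_y^{1/2}B_yG_y^{1/2}.
\end{equation}
By the first identity and the Schwarz inequality, its norm is at most
$2\sqrt{8\pi}\,\lambda$. Finally, $f_\perp(u)e^{u^2/2}$ is smooth with compact
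support, so it is an absolutely convergent superposition of plane waves. This
proves (\ref{B2}), and hence (\ref{pauli}).

We return to (\ref{U}), and put $\Lambda^2=\sum_a\langle p_a^2\rangle/N$, so that
$N_>\leq N\Lambda^2/\lambda^2$. The region $|k|<\Lambda$ contributes at least
$-4\pi N\Lambda$ to the integral. In the shell $K\leq|k|<2K$ with $K=2^j\Lambda$,
$j\geq0$, choose $\lambda=\frac13K^{2/3}\Lambda^{1/3}$. By (\ref{S}),
(\ref{pauli}) and the Schwarz inequality, this shell contributes at least
\begin{equation}
-8\pi KN_>-C\sqrt{\nu NN_>\lambda^3/K}\;\geq\;
-CN\Lambda\big(2^{-j/3}+\sqrt\nu\,2^{-j/6}\big).
\end{equation}
Summing over $j$ gives $U\geq-C\alpha\sqrt\nu\,N\Lambda$. The kinetic energy is at
least $N\Lambda^2/2M$. Minimizing over $\Lambda$, we obtain
\begin{equation}\label{stable}
E(\theta)\geq-C\nu M\alpha^2N
\end{equation}
for all $\theta$ and $N$. With $\nu=4$ this is the lower bound in (\ref{main2}).

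\section{Heavy Protons}\label{heavy}

One might expect that a better argument would replace $M$ in (\ref{stable}) by
the electron mass, as on ordinary space. We show that this is impossible, because
like charges can avoid their repulsion altogether. Consider $N/2$ electrons of
mass $m$ and $N/2$ protons of mass $M\geq m$, with $\theta>0$. The value
$M=\infty$ means that the kinetic energy of the protons is dropped.

For two like charges at the same $z$, substitute $2\theta t=\tan^2(\beta/2)$ in
(\ref{gauss}). The result is
\begin{equation}
V_{ab}\big|_{z_a=z_b}=\frac1{\sqrt{2\pi\theta}}\int_0^\pi d\beta\,(\cos\beta)^{\hat n},
\end{equation}
which vanishes for every odd $\hat n$. Subtracting this zero from (\ref{gauss}),
we get
\begin{equation}\label{odd}
|V_{ab}|\leq\int_0^\infty\frac{dt}{\sqrt{\pi t}}\,
\frac{1-e^{-t(z_a-z_b)^2}}{2\theta t}=\frac{|z_a-z_b|}{\theta}
\qquad(\hat n\ {\rm odd}).
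\end{equation}
The operator $(-1)^{\hat n}$ exchanges $X_{a\perp}$ and $X_{b\perp}$. As with the
pseudopotentials of a Landau level \cite{Haldane}, a state that is antisymmetric
in these variables sees only the odd values of $\hat n$.

This suggests the following trial state. The operators $\tilde X=2x-X$ commute
with $X$, and the transverse Hilbert space of a proton is the product of the
oscillator spaces of $X_\perp$ and $\tilde X_\perp$. Take a Slater determinant of
$n$ protons with equal spins, in the orbitals
\begin{equation}
|j\rangle_X\otimes|0\rangle_{\tilde X}\otimes\zeta(z),\qquad j=0,\dots,n-1,
\end{equation}
where $\zeta$ is a Gaussian of width $d\leq L\equiv\sqrt{\theta n}$. Since
$p_\perp^2=(X-\tilde X)_\perp^2/\theta^2$, the orbital $j$ has
$\langle p_\perp^2\rangle=2(j+1)/\theta$. The kinetic energy is at most
$Cn^2/M\theta+Cn/Md^2$, and each proton has $\langle X^2\rangle\leq CL^2$. The
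state is antisymmetric in the $X_\perp$, so by (\ref{odd}) the total repulsion is
at most $C\alpha n^2d/\theta$.

Add a Slater determinant of $n'\leq n$ electrons. In momentum space their orbitals
are $L^{3/2}\varphi(Lp-v)$, where $\varphi$ is a fixed smooth function supported
in $|p|<1/2$, and $v$ runs over $n'$ integer vectors with $|v|\leq Cn^{1/3}$. Each
electron has $\langle p^2\rangle\leq Cn^{2/3}/L^2$, and by (\ref{X}) also
$\langle X^2\rangle\leq CL^2$. The exchange energy is negative, because $4\pi/k^2$
is positive. The expectation value of $e^{ik\cdot X}$ in each orbital vanishes for
$|k|>1/L$, so the direct energy is at most $\alpha n'^2/\pi L$. For each link,
Jensen's inequality gives
$\langle V_\ell\rangle\geq\langle Y_\ell^2\rangle^{-1/2}\geq c/L$. The energy of
the cluster is thus at most
\begin{equation}
C\Big(\frac{n^2}{M\theta}+\frac{n}{Md^2}+\frac{n^{5/3}}{mL^2}
+\frac{\alpha n^2d}{\theta}+\frac{\alpha n'^2}{L}\Big)-c\,\frac{\alpha nn'}{L}.
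\end{equation}
Choose $n'=\lceil\epsilon n\rceil$ and $d=\epsilon^2\theta/L$, with
$n\geq1/\epsilon$. The two repulsive terms are of order $\epsilon^2\alpha n^2/L$,
and the attraction is of order $\epsilon\alpha n^2/L$. We fix $\epsilon$ small
enough for the attraction to dominate. By (\ref{sub}), adding $n-n'$ electrons
does not raise the energy. For $n$ protons and $n$ electrons we obtain
\begin{equation}\label{cluster}
E\leq\frac{Cn^2}{M\theta}+\frac{Cn^{2/3}}{m\theta}
-\frac{c\,\alpha n^{3/2}}{\sqrt\theta},\qquad n\geq1/\epsilon .
\end{equation}

For finite $M$, let $x=\theta M^2\alpha^2$ and $n=\lfloor\delta x\rfloor$, with a
small fixed $\delta\leq1/2$. The first term of (\ref{cluster}) is then less than a
quarter of the attraction. The same is true of the second if
$n^{5/6}\sqrt x\geq CM/m$. This condition and $n\geq1/\epsilon$ both hold once
$x\geq C(M/m)^{3/4}$, and the cluster then has energy at most $-cM\alpha^2n$. For
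$N\geq x$ we can form at least $N/4n$ such clusters, and the remaining particles
have energy at most zero. Subadditivity gives the upper bound in (\ref{main2}).

For $M=\infty$ we take $n=N/2$ in (\ref{cluster}), which gives the upper bound in
(\ref{main3}) at large $N$. To see that the power $3/2$ is exact, split the
integral (\ref{gauss}) at some $t_0\geq N/\theta$. The part $t<t_0$ has a positive
Fourier transform and the value $2\sqrt{t_0/\pi}$ at the origin. As in (\ref{U}),
it contributes at least $-\alpha N\sqrt{t_0/\pi}$ to the energy. For like charges
the part $t>t_0$ has norm at most $1/\theta\sqrt{\pi t_0}$, so all such pairs
together contribute at least $-C\alpha N\sqrt{t_0}$.

There remains the attraction for $t>t_0$. Fix an electron $a$, and put
$u_b=e^{-tY_{ab}^2/2}$ for each proton $b$, and $F=(p_a^2+t_0)^{-1/2}$. The
operator $\sum_bFu_b^2F$ has the same norm as the matrix of operators
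$u_bF^2u_{b'}$. Hardy's inequality gives $F^2\leq4Y_{ab}^2$, so the diagonal
entries have norm at most $2/t$. The operator $F^2$ is a superposition of
translations of the electron, with positive weights of total $1/t_0$. By
(\ref{overlap}), the off-diagonal entries have norm at most $1/(2\theta t\,t_0)$.
The norms in each row add up to at most $3/t$. Hence
\begin{equation}
\sum_be^{-tY_{ab}^2}\leq\frac3t\,(p_a^2+t_0),\qquad
\sum_b\int_{t_0}^\infty\frac{dt}{\sqrt{\pi t}}\,e^{-tY_{ab}^2}
\leq\frac{6\,(p_a^2+t_0)}{\sqrt{\pi t_0}}.
\end{equation}
With $t_0=N/\theta+(7m\alpha)^2$, the terms in $p_a^2$ are absorbed by the kinetic
energy of the electrons. We find
\begin{equation}
E(\theta)\geq-C\alpha N\Big(m\alpha+\sqrt{N/\theta}\Big)
\end{equation}
for every $M$ and any statistics. This completes the proof of (\ref{main3}).

\section{Generalization}\label{general}

It was argued in \cite{CST2} that a composite proton behaves as a commutative
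particle. To allow for this, give each species an arbitrary charge $e_a$ and an
arbitrary noncommutativity $s_a\theta$. Then $q_a$ is replaced by $s_a$ in
(\ref{X}), (\ref{phases}) and (\ref{H1}), and $g_{ab}=e_ae_b$.

The derivation in Sec.~\ref{weak} did not use the values of $\sigma$, $\tau$ and
$g$. So (\ref{shift}) holds as it stands, with $\sigma_{ab}=s_a+s_b$. A pair is
absent from the logarithmic term if its members have opposite noncommutativity.
For example, an $S$ level of helium with a commutative nucleus at $x_3$ is shifted
by
\begin{equation}
\frac\pi6\,\alpha^3\theta^2\ln\frac1\theta\,
\Big(16\mu^2\langle\delta^3(x_1-x_3)\rangle
-m^2\langle\delta^3(x_1-x_2)\rangle\Big)+O(\theta^2),
\end{equation}
where $\mu$ is the reduced mass of an electron and the nucleus.

The proof of stability also extends, provided all species are fermions. The bound
(\ref{pauli}) was derived for each type separately and is uniform in $\theta$. In
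(\ref{U}) and (\ref{S}) one only has to weight each particle in $N$ and $N_>$ by
$e_a^2/\alpha$. Thus (\ref{stable}) holds for any $s_a$, with $\alpha$ replaced by
the largest $e_a^2$. The collapse of Sec.~\ref{heavy}, on the other hand, relies
on the noncommutativity of the heavy particles.

\section{Discussion}

A single hydrogen atom does not notice $\theta$, whatever its masses. For many
protons and electrons, the same Hamiltonian can give a binding energy per particle
that is larger than the atomic one by a factor of order $M/m$. The limits
$N\to\infty$ and $\theta\to\infty$ therefore do not commute when $M/m$ is large,
as one sees from (\ref{main2}) and (\ref{large}). Likewise, (\ref{main3}) shows
that replacing noncommutative nuclei by static ones is not a harmless
approximation in bulk matter.

In terms of the Bohr radius $a_0=1/m\alpha$, the condition on $\theta$ in
(\ref{main2}) reads $\theta\geq C(m/M)^{5/4}a_0^2$. This is far above the
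experimental limits \cite{CST,HL}, so we do not predict a collapse of ordinary
matter. We have not shown that the electron mass sets the energy per particle for
all $\theta$ below this threshold, and we have not determined the best constants
in (\ref{main2}) and (\ref{main3}).

Finally, all of our results are statements about the nonrelativistic Hamiltonian
(\ref{H}). The logarithm in (\ref{main1}) comes from relative momenta up to
$\theta^{-1/2}$. If this exceeds the particle masses, we expect relativistic
effects to change the argument of the logarithm. A treatment of such effects
beyond the tree level would also have to deal with UV-IR mixing \cite{MRS}, which
we have not attempted here.

\end{document}
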